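\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm,mathrsfs}
\usepackage[top=1.2in,bottom=1.2in,left=1.2in,right=1.2in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=red,urlcolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Af}{\mathfrak{A}}
\newcommand{\Sf}{\mathfrak{S}}
\newcommand{\Df}{\mathfrak{D}}
\newcommand{\mf}{\mathfrak{m}}
\newcommand{\pf}{\mathfrak{p}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Pc}{\mathcal{P}}
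\newcommand{\calB}{\mathcal{B}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\Mbar}{\overline{\mathcal{M}}}
\newcommand{\Hbar}{\overline{\mathcal{H}}}
\newcommand{\Cs}{\mathscr{C}}
\newcommand{\rb}{\bar\rho}
\newcommand{\ssm}{\smallsetminus}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\crr}{cr}

\title{The Wiman-Edge pencil over the integers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dolgachev, Farb and Looijenga proved that over $\C$ the smooth members of the Wiman-Edge pencil form the universal family of smooth genus $6$ curves with a faithful action of $\Af_5$. We determine the moduli stack of all stable genus $6$ curves with such an action over $\Spec\Z$. It has two connected components. One is a weighted blow-up of the base of the pencil at two closed points, of characteristics $2$ and $5$. The other is $\Mbar_{1,1}\otimes\F_5$. In particular the complex theorem holds over $\Z[1/2]$, whereas in characteristic $2$ one has to add a pencil of plane quintics and the Hermitian curve.
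\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper classifies the stable curves of genus $6$ with a faithful action of the icosahedral group $G=\Af_5$, over an arbitrary base scheme. Over the complex numbers the answer is a classical object, the Wiman-Edge pencil. We shall see that it remains the answer wherever $10$ is invertible, and we shall find the exact corrections that are needed at the primes $2$ and $5$.

\subsection*{The Wiman-Edge pencil}
In 1895 Wiman \cite{Wiman} found a curve of genus $6$ with automorphism group $\Sf_5$. Edge \cite{Edge} placed it in a pencil of $G$-invariant curves on the quintic del Pezzo surface $S=\Mbar_{0,5}$. That pencil has five singular members: a union of ten lines, two unions of five conics, and two rational curves with six nodes. Dolgachev, Farb and Looijenga \cite[\S 3.2]{DFL} showed that its smooth members form the universal family of smooth complex genus $6$ curves with a faithful $G$-action. The uniformization and the monodromy of this family were then studied in \cite{FL1,FL2,Stover}.

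Less is known in positive characteristic, especially at the primes $2,3,5$ that divide the order of $G$. Inoue and Kato \cite{IK} construct the pencil from $\Mbar_{0,5}$ away from these primes. It occurs in the work of Cornelissen and Kato \cite{CK} on Mumford curves. The automorphisms of Wiman's sextic in positive characteristic are studied in \cite{GKLM}, and Horie and Yamauchi \cite{HY} have recently made use of its degeneration modulo $5$. Group actions on stable curves are a standard tool for compactifying spaces of covers: see Ekedahl \cite{Ekedahl}, whose examples include $G$ acting in genus $6$, and Bouw and Wewers \cite{BW} for the case of bad reduction. We know of no earlier classification of genus $6$ curves with $G$-action in characteristic $2$, $3$ or $5$.

\subsection*{This paper}
By a \emph{$G$-curve} over a scheme we mean a stable curve of genus $6$ with an action of $G$ that is faithful on every geometric fiber. Isomorphisms of $G$-curves are required to be equivariant. We denote the moduli stack of $G$-curves over $\Spec\Z$ by $\Hbar$. Note that we do not ask the action to be tame, or the curve to be smoothable.

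In Section \ref{sect:pencil} we write down an integral model $\Cs\to\Pc=\Pb^1_\Z$ of the pencil. In terms of an affine coordinate $u$ on $\Pc$, its member $C_u$ is singular precisely when
\[
u=\infty,\qquad u^2-u+1=0\qquad\text{or}\qquad u^2-u-31=0,
\]
and Wiman's curve is $C_{1/2}$. The fibers are stable except over the two closed points
\[
\pf_2=(2,\;u^2-u+1),\qquad \pf_5=(5,\;2u-1).
\]
Let $\calB\to\Pc$ be the stack-theoretic weighted blow-up of these points, with weights $(1,5)$ at $\pf_2$ and $(4,6)$ at $\pf_5$ (see \S\ref{subsect:blowup}). It is a regular Deligne-Mumford stack, proper and flat over $\Z$.

Two further kinds of curves will appear. In characteristic $2$ there are the plane quintics
\begin{equation}\label{eq:quintic}
Q_{\alpha,\beta}:\quad XY(X^3+Y^3+\alpha XYZ+\alpha^3Z^3)+\beta Z^5=0,\qquad (\alpha,\beta)\neq(0,0).
\end{equation}
In characteristic $5$ we can attach a copy of a stable pointed genus one curve $E$ to each of the six $\F_5$-points of $\Pb^1$, and let $G\cong\PSL_2(\F_5)$ permute these tails. The stabilizer of a tail may act on it trivially or through $\pm1$. This gives two $G$-curves $C_E^+$ and $C_E^-$.

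\begin{theorem}[{\bf Universal property over $\Z$}]\label{thm:main}
The restriction of $\Cs$ to $\Pc\ssm\{\pf_2,\pf_5\}$ extends uniquely to a $G$-curve over $\calB$. Its fibers over $\pf_2$ are the curves $Q_{\alpha,\beta}$, and its fibers over $\pf_5$ are the curves $C_E^-$. Together with $E\mapsto C_E^+$, it defines an isomorphism of stacks
\[
\calB\ \sqcup\ (\Mbar_{1,1}\otimes\F_5)\ \xrightarrow{\ \cong\ }\ \Hbar .
\]
\end{theorem}

Here is what this says about the theorem of \cite{DFL}. Its extension to all odd characteristics holds, and its extension to characteristic $2$ does not.

\begin{corollary}\label{cor:main}
\begin{enumerate}
\item[(i)] Over $\Z[1/10]$ the Wiman-Edge pencil is the universal $G$-curve. Over $\Z[1/2]$ its smooth part is the universal smooth $G$-curve.
\item[(ii)] Over an algebraically closed field of characteristic $2$, the smooth $G$-curves are the $C_u$ with $u\ne\infty$ and $u^2+u+1\neq0$, the quintics $Q_{1,\beta}$ with $\beta\neq0,1$, and the Hermitian curve $Q_{0,1}$. Each quintic occurs with two actions, which differ by an outer automorphism of $G$. These $G$-curves are pairwise nonisomorphic.
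\end{enumerate}
\end{corollary}

The curves $Q_{1,\beta}$ themselves are not new. They are the case $q=4$ of a family with $\PGL_2(\F_q)$-symmetry that Fukasawa \cite{Fu1,Fu2} found in his classification of plane curves with many Galois points. The theorem shows that they are reductions of members of the Wiman-Edge pencil. The weight $5$ at $\pf_2$ reflects the fact that the two quadratic polynomials above differ by $2^5$.

\subsection*{Section-by-section outline of this paper}
Section \ref{sect:curves} deals with actions of $G$ on curves in any characteristic and lists the singular $G$-curves. Section \ref{sect:pencil} constructs the pencil over $\Z$, determines its singular members, and shows that its stable part is open in $\Hbar$. Section \ref{sect:reduction} extends it over $\calB$.

Theorem \ref{thm:main} is proved in Section \ref{sect:modular}. The proof in \cite{DFL} treats the hyperelliptic, trigonal, bielliptic and plane quintic cases separately and then applies a theorem of Mukai. We use instead the quotients of a $G$-curve by two Klein four-groups, which works in all characteristics at once.

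Section \ref{sect:applications} draws some arithmetic conclusions. Every smooth $G$-curve lifts to characteristic zero. Potentially good reduction is decided by one criterion at all primes, and exactly one smooth complex curve of the pencil with field of moduli $\Q$ satisfies it everywhere. We also find the stable reduction of Wiman's curve at $2$, $3$ and $5$.

\subsection*{Conventions}
We write $k$ for an algebraically closed field and $p\ge0$ for its characteristic. If $p>0$, then $W$ is the ring of Witt vectors of $k$. The proper subgroups of $G$ are cyclic groups of order $1,2,3,5$, Klein four-groups, and copies of $\Sf_3$, $\Df_{10}$ (dihedral of order $10$) and $\Af_4$. The Klein four-group fixing the letter $i\in\{1,\dots,5\}$ is denoted $V_i$. We often use that $G$ is simple, and hence has no nontrivial character.

The scheme of isomorphisms between two stable curves is finite and unramified over the base \cite[Theorem 1.11]{DM}. Therefore $\Hbar$ is finite and unramified over $\Mbar_6$, and so is a proper Deligne-Mumford stack over $\Z$. It also follows that, over a normal base, an isomorphism of stable curves given on a dense open subset extends uniquely.

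\section{Icosahedral curves in arbitrary characteristic}\label{sect:curves}

\subsection{Actions on smooth curves}

\begin{lemma}\label{lemma:smoothaction}
Let $G$ act faithfully on a smooth connected projective curve $C$ of genus $g$ over $k$.
\begin{enumerate}
\item[(i)] An orbit with fewer than $12$ points has size $5$, $6$ or $10$, and then $p=2$, $5$ or $3$ respectively. In particular $G$ has no fixed point.
\item[(ii)] We have $g\neq1,2,3$.
\item[(iii)] If $g=6$, then the elements of order $5$ act freely and $C/V_i\cong\Pb^1$.
\end{enumerate}
\end{lemma}

\begin{proof}
A point stabilizer is an extension of a cyclic group of order prime to $p$ by a $p$-group \cite[Ch.\ IV]{Serre}. This gives (i). The automorphism group of a genus one curve is solvable, so $g\neq1$.

Let $N_m$ be the length of the fixed point scheme of an element of order $m\in\{2,3,5\}$. We claim that $N_5$ is even. Let $s_5$ have order $5$ and let $s_2$ be an involution that inverts it. Then $s_2$ permutes the fixed points of $s_5$ and preserves their multiplicities. If it fixes one of them, then $p=5$ by (i). In a suitable local coordinate we then have $s_2(z)=-z$ and $s_5(z)=z+cz^e+\cdots$, where $c\ne0$ and $e$ is the multiplicity. The relation $s_2s_5s_2=s_5^{-1}$ forces $e$ to be even, and the claim follows.

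Now let $2\le g\le6$. The Riemann-Hurwitz formula, with Hilbert's formula for the different, reads
\[
2g-2=60\,(2g(C/G)-2)+15N_2+20N_3+24N_5 .
\]
It follows that $g(C/G)=0$, that $N_5\le5$ and that $N_5\equiv2-2g\pmod5$. For $g=2,3$ this makes $N_5$ odd, which proves (ii). For $g=6$ we get $N_5=0$ and $3N_2+4N_3=26$, so $N_2$ is $2$ or $6$. The same formula for $V_i$ is $10=4(2g(C/V_i)-2)+3N_2$. Hence $N_2=6$ and $g(C/V_i)=0$.
\end{proof}

\subsection{Actions on the projective line}

\begin{lemma}\label{lemma:line}
Let $G$ act faithfully on $\Pb^1_k$.
\begin{enumerate}
\item[(i)] A nonempty invariant set with at most $12$ points is a single orbit. If it has $12$ points, then $p\neq5$ and it is the set of fixed points of the elements of order $5$.
\item[(ii)] If $p\neq5$, there are at most two such actions up to isomorphism. If moreover $p>0$, each has at most one deformation over any Artinian local $W$-algebra with residue field $k$.
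\end{enumerate}
\end{lemma}

\begin{proof}
An element of order $p$ has exactly one fixed point on $\Pb^1$, which is therefore fixed by the normalizer of the group it generates. So there is at most one orbit of size less than $12$, and for $p=5$ there is none of size $12$. For $p\neq5$ an element of order $5$ has two fixed points, on $\Pb^1$ as well as on an orbit of size $12$. This proves (i).

For (ii), let $G$ act on $\Pb^1$ over $k$ or over such an algebra. Choose generators $s_5,s_2$ of orders $5,2$ whose product has order $3$. As $5$ is invertible, there is a coordinate $z$ with $s_5(z)=\zeta z$, where $\zeta$ is a primitive fifth root of unity. Since $G$ preserves neither $\{\infty\}$ nor $\{0,\infty\}$ in the closed fiber, we may rescale $z$ so that $s_2(\infty)=1$.

Let $M$ be a $2\times2$ matrix that is not scalar modulo the maximal ideal. By the Cayley-Hamilton theorem, $M^2$ is scalar if and only if $\tr M=0$, and $M^3$ is scalar if and only if $(\tr M)^2=\det M$. Applied to $s_2$ and $s_5s_2$, this gives
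\[
s_2(z)=\frac{z+\gamma}{z-1},\qquad (\zeta-1)^2=-\zeta(1+\gamma).
\]
So the action is determined by $\zeta$, and $\zeta$ is determined by its residue class. Exchanging the two fixed points of $s_5$ replaces $\zeta$ by $\zeta^{-1}$.
\end{proof}

\begin{lemma}\label{lemma:sections}
Let $R$ be a local ring, and let $G$ act on $\Pb^1_R$, permuting $n$ pairwise disjoint sections transitively. If $n=5$, then $2=0$ in $R$. If $n=6$, then $5=0$ in $R$, and there is a unique equivariant isomorphism with the action of $G\cong\PSL_2(\F_5)$ on $\Pb^1_R$ that takes the sections to $\Pb^1(\F_5)$.
\end{lemma}

\begin{proof}
Put one of the sections at $\infty$. Its stabilizer, $\Af_4$ or $\Df_{10}$, acts by affine maps. Hence the commutator subgroup of the stabilizer acts by translations. This subgroup has exponent $2$, resp.\ $5$, and permutes the other sections simply transitively. These are disjoint, so its nontrivial elements are translations by units. Therefore $2=0$, resp.\ $5=0$.

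For $n=6$ the sections are labeled by the cosets $G/\Df_{10}$. In the unique coordinate that puts one section at $0$ and its image under a chosen element of order $5$ in $\Df_{10}$ at $1$, the labeled sections are $\infty,0,1,2,3,4$. The action of $G$ is determined by its effect on them.
\end{proof}

\subsection{Singular curves}\label{subsect:singular}

\begin{definition}
Let $(E,o)$ be a stable pointed curve of genus one over an $\F_5$-scheme. Let $\Df_{10}$ act on $E$ either trivially or through its surjection onto $\{\pm1\}\subset\Aut(E,o)$. Glue the six origins of $G\times_{\Df_{10}}E$ to the six points $G/\Df_{10}=\Pb^1(\F_5)$ of $\Pb^1$. The resulting $G$-curve is denoted $C_E^+$ in the first case and $C_E^-$ in the second.
\end{definition}

\begin{proposition}[{\bf Singular $G$-curves}]\label{prop:singular}
A singular $G$-curve over $k$ is of one of the following types.
\begin{description}
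\item[(lines)] It has ten smooth rational components and $15$ nodes. There is at most one such $G$-curve.
\item[(conics)] It has five smooth rational components, any two of which meet in one node. Such a $G$-curve is determined by a root of $\lambda^2-\lambda+1$ in $k$.
\item[(irred)] It is irreducible and rational with six nodes, and $p\neq5$. There are at most two such $G$-curves.
\item[(tails)] It is some $C_E^+$ or $C_E^-$, and $p=5$.
\end{description}
In the first three cases the nodes form a single orbit.
\end{proposition}

\begin{proof}
Call a point of the normalization lying over a node a \emph{branch}. The curve is recovered from its normalization and an equivariant involution of the set of branches without fixed points. Give a component of geometric genus $g$ with $n$ branches the weight $w=2g-2+n\ge1$. The weights add up to $10$, so an orbit of components has size $1$, $5$, $6$ or $10$.

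\medskip\noindent
\emph{Some component is invariant.} If $G$ acts trivially on a component, then it fixes a branch on each adjacent component, and by Lemma \ref{lemma:smoothaction}(i) it acts trivially there too. By connectedness this is impossible. So $G$ acts faithfully on each invariant component. Such a component has $n\ge5$, hence $g\le3$, and hence $g=0$ by Lemma \ref{lemma:smoothaction}(ii). By Lemma \ref{lemma:line}(i) its weight is $10$ (with $p\ne5$), $3$ (with $p=2$), $8$ (with $p=3$) or $4$ (with $p=5$). Any other orbit of components contributes a multiple of $5$ or of $6$. So the only ways to reach $10$ are a single component, and $4+6$ with $p=5$.

In the first case the twelve branches form an orbit $G/\langle s_5\rangle$. This $G$-set has only one nontrivial automorphism, so Lemma \ref{lemma:line} gives type (irred).

In the second case the invariant component is as in Lemma \ref{lemma:sections}. Each of its six branches is glued to one of the six other components, which have $(g,n)=(1,1)$ or $(0,3)$. Suppose $(g,n)=(0,3)$. An element of order $5$ stabilizes only one of these six components, and it fixes the branches on it. So the two remaining branches of that component are glued to each other. Thus in both cases the six components are copies of a stable pointed genus one curve $(E,o)$ with an action of $\Df_{10}$. For $p=5$ the group $\Aut(E,o)$ is cyclic of order $2$, $4$ or $6$, and we obtain type (tails).

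\medskip\noindent
\emph{No component is invariant.} Then there are two orbits of five components with $w=1$, or one orbit of ten with $w=1$, or one orbit of five with $w=2$.

In the first case $V_i$ stabilizes exactly two components. Each of these has at most three branches, which are permuted by $\Af_4$ and are therefore fixed by $V_i$. So these two components meet no others, contrary to connectedness.

In the second case an element of order $3$ stabilizes exactly one component, and by connectedness it must move one of its branches. So $(g,n)=(0,3)$, and the stabilizer $\Sf_3$ permutes the three branches transitively. This determines the normalization with its action. The branches form an orbit $G/\langle s_2\rangle$, with $s_2$ an involution, and this $G$-set has only one nontrivial automorphism. We obtain type (lines).

In the third case $G$ is doubly transitive on the components, so any two of them meet and $(g,n)=(0,4)$. The $G$-curve is then determined by a point of $\calM_{0,4}$ fixed by $\Af_4$. This group acts on the cross ratio through $\lambda\mapsto1/(1-\lambda)$, so that $\lambda^2-\lambda+1=0$.
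\end{proof}

Let $p>0$ and let $C$ be a $G$-curve over $k$. Its universal deformation ring $R$ over $W$ is the ring of the fixed point scheme of $G$ in the universal deformation space of the underlying stable curve. Let $\Delta$ be an orbit of nodes and let $\theta\in R$ be the smoothing parameter of one of them. The ideal $(\theta)$ depends only on $\Delta$. The quotient $R/(\theta)$ is the universal deformation ring of the partial normalization at $\Delta$, taken with its marked branches and its $G$-action. This follows from the local description of the boundary of $\Mbar_6$ in \cite[\S1]{DM} and \cite[\S3]{Knudsen} by passing to fixed points.

\begin{lemma}\label{lemma:tails}
The deformation ring of $C_E^-$ has embedding dimension at most $2$. The morphism $\Mbar_{1,1}\otimes\F_5\to\Hbar$ given by $E\mapsto C_E^+$ is an isomorphism onto a connected component.
\end{lemma}

\begin{proof}
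Take for $\Delta$ the six separating nodes of $C_E^{\pm}$. By Lemma \ref{lemma:sections} the central component is rigid and deforms only in characteristic $5$. The tails are determined by one of them, and the action of $\Df_{10}$ extends uniquely to any deformation of that tail. So $R/(\theta)\cong k[[j]]$ is the deformation ring of $(E,o)$ in characteristic $5$. This proves the first assertion.

Now consider $C_E^+$. An involution in $\Df_{10}$ acts on the tangent lines of the two branches of the node it fixes by $-1$ and $+1$. On the deformation space of the underlying curve it therefore multiplies the smoothing parameter by a unit $e$ with residue $-1$. So $(1-e)\theta=0$ in $R$, and hence $\theta=0$. (This is the usual obstruction to smoothing an action, cf.\ \cite{Ekedahl}.) It follows that the morphism is \'etale. By the uniqueness in Lemma \ref{lemma:sections}, equivariant isomorphisms $C_E^+\cong C_{E'}^+$ correspond bijectively to isomorphisms $(E,o)\cong(E',o')$. So the morphism is an open immersion, and it is also proper.
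\end{proof}

\section{The Wiman-Edge pencil over $\Z$}\label{sect:pencil}

\subsection{Curves on the quintic del Pezzo surface}
Let $S=\Mbar_{0,5}$ over $\Z$, with its action of $\Sf_5$. Writing five points of $\Pb^1$ as $(0,1,\infty,x,y)$ identifies $S$ with the blow-up of $\Pb^1\times\Pb^1$ in $(0,0)$, $(1,1)$ and $(\infty,\infty)$.

The following standard facts about $S_k$ are independent of the characteristic (see \cite[Ch.\ 8]{CAG} and \cite[\S2]{DFL}). The irreducible curves of anticanonical degree $1$ are the ten boundary lines. Their union $C_\infty$ has the Petersen graph as its intersection graph. The irreducible curves of degree $2$ are the smooth fibers of the five forgetful maps to $\Mbar_{0,4}$, and fibers of different maps have intersection number $1$. We have $\Pic(S_k)^G=\Z K_S$. The module $H^0(S,\omega_S^{-2})$ is free of rank $16$ and commutes with base change. Its elements are the forms of bidegree $(4,4)$ in $(x,y)$ that have multiplicity at least $2$ at the three points.

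We also need that $H^i(S_k,T_S)=0$ for all $i$. This holds because evaluation at the three points maps the vector fields on $\Pb^1\times\Pb^1$ isomorphically onto the sum of the three tangent spaces.

Let $U\subset|\omega_S^{-2}|=\Pb^{15}_\Z$ be the open set of curves with at most nodes. By adjunction these are stable of genus $6$.

\begin{proposition}\label{prop:open}
The morphism $[U/\Sf_5]\to\Mbar_6$ is an open immersion.
\end{proposition}

\begin{proof}
Let $C\in U(k)$. The bundle $T_S(-C)\cong\Omega^1_S\otimes\omega_S$ is Serre dual to $T_S$, so it has no cohomology. Hence neither has $T_S|_C$. The conormal sequence then shows that the Kodaira-Spencer map
\[
H^0(S_k,\omega_S^{-2})/k=H^0(C,N_{C/S})\longrightarrow\Ext^1(\Omega^1_C,\Oc_C)
\]
is bijective. Both $U$ and $\Mbar_6$ are smooth over $\Z$, so $U\to\Mbar_6$ is \'etale.

The projection $U\times_{\Mbar_6}U\to U$ is thus \'etale and separated, and the elements of $\Sf_5$ define $120$ distinct sections of it. As $U$ is connected, these are disjoint, open and closed. The complement of their union has open image in $U$.

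Now a general canonical curve of genus $6$ over $\C$ lies on a unique quintic del Pezzo surface \cite{SB,Mukai}. The members of $U(\C)$ are canonically embedded by $|\omega_S^{-1}|$. So an isomorphism from a general member to any other member is induced by an element of $\Aut(S_\C)=\Sf_5$. The open image above therefore misses the generic point of $U$, and is empty. Thus $U\times_{\Mbar_6}U=U\times\Sf_5$, and our morphism is an \'etale monomorphism.
\end{proof}

\subsection{An integral basis for the pencil}
The curve $C_\infty$ is the divisor of the section
\[
D=xy(x-1)(y-1)(x-y)\in H^0(S,\omega_S^{-2}).
\]
Let $\rho$ be a root of $\lambda^2-\lambda+1$, and let $\rb=1-\rho=\rho^{-1}$ be the other root. Note that $\rho^2=-\rb$ and $(\rho-\rb)^2=-3$. Let $\crr(a,b,c,d)$ be the value at the $d$th point of the coordinate that puts the $a$th, $b$th and $c$th points at $0,1,\infty$. For an even permutation $(a,b,c,d,i)$, the conic $Y_i$ defined over $\Z[\rho]$ by $\crr(a,b,c,d)=\rho$ depends only on $i$. For an odd permutation it is defined by $\crr(a,b,c,d)=\rb$. These are the \emph{special conics} of \cite{DFL}. They are smooth, because $\rho$ and $1-\rho$ are units, and $G$ permutes them. The cross ratios
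\[
\crr(1,4,3,5)=\frac yx,\qquad \crr(2,4,3,5)=\frac{y-1}{x-1},\qquad \crr(1,4,2,5)=\frac{y(x-1)}{x(y-1)}
\]
show that $Y_5+Y_4+Y_2+Y_1+Y_3$ is, factor by factor, the divisor of
\begin{equation}\label{eq:F}
F=(x-\rho)(y-\rb)(y-\rho x)(y-\rb x-\rho)(xy-\rho x-\rb y).
\end{equation}
This is a section of $\omega_S^{-2}$ over $\Z[\rho]$. Both $D$ and $F$ are $G$-invariant, because their divisors are.

We have $F(x,0)=x^2(x^2-x+1)$. So if $\bar F$ denotes the conjugate of $F$, then $F-\bar F$ vanishes on one line, hence on all ten, and is a multiple of $D$. At the point $(\rho,\rb)$ we find $F=0$, $\bar F=3$ and $D=\rho-\rb$. Therefore $F-\bar F=(\rho-\rb)D$, which means that
\[
A:=F-\rho D
\]
is defined over $\Z$. Since $A(x,0)=x^2(x^2-x+1)$, the sections $A$ and $D$ are independent modulo every prime.

\begin{definition}
The \emph{Wiman-Edge pencil} $\Cs\to\Pc=\Pb^1_\Z$ is the family of curves
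\[
C_u:\quad A+uD=F+(u-\rho)D=0 .
\]
\end{definition}

An odd permutation preserves $C_\infty$ and exchanges $C_\rho$ with $C_{\rb}$. It therefore acts on $\Pc$ by $u\mapsto1-u$.

\begin{lemma}\label{lemma:invariants}
We have $H^0(S_k,\omega_S^{-1})^G=0$ and $H^0(S_k,\omega_S^{-2})^G=kA\oplus kD$. The fixed point scheme of $G$ in $|\omega_S^{-2}|$ is $\Pc$.
\end{lemma}

\begin{proof}
The section $D$ identifies $\omega_S^{-1}$ with $\omega_S(C_\infty)$, so $H^0(S_k,\omega_S^{-1})$ embeds equivariantly in the space of sections of the dualizing sheaf of $C_\infty$. The group $G$ is transitive on the $30$ branches of $C_\infty$, so an invariant section has the same residue $c$ at all of them. A node gives $2c=0$ and the residue theorem on a line gives $3c=0$. So the section vanishes.

The stabilizer $\Sf_3$ of the line $y=0$ acts on it by permuting $x=0,1,\infty$. The only effective divisor of degree $2$ that it preserves is $x^2-x+1=0$; this is also true for $p=3$, where that divisor is a double point. So an invariant section of $\omega_S^{-2}$ differs from a multiple of $A$ by one that vanishes on this line, hence on $C_\infty$. This proves the second assertion.

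The map $m\mapsto(gm-m)_{g\in G}$ on $H^0(S,\omega_S^{-2})$ thus has the same rank modulo every prime. So its kernel $\Z A\oplus\Z D$ commutes with every base change. As $G$ acts trivially on any invariant line subbundle, the last assertion follows.
\end{proof}

\begin{corollary}\label{cor:open}
Put $\Pc^\circ=\Pc\cap U$. Then $\Pc^\circ\to\Hbar$ is an open immersion. Its image is the preimage of $[U/\Sf_5]\subset\Mbar_6$.
\end{corollary}

\begin{proof}
By Proposition \ref{prop:open}, this preimage is the quotient by $\Sf_5$ of the scheme of pairs consisting of a point of $U$ and an embedding of $G$ in its stabilizer. Conjugation by $\Sf_5$ is simply transitive on the embeddings $G\to\Sf_5$. So the quotient is the fixed point scheme $U^G=\Pc^\circ$.
\end{proof}

\subsection{Singular members}

\begin{proposition}[{\bf Singular members in every characteristic}]\label{prop:members}
For $u\in k$ the curve $C_u$ is smooth, with the following exceptions.
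\begin{enumerate}
\item[(i)] If $u^2-u+1=0$, it is a union of five smooth conics meeting pairwise transversally. For $p\neq2$ it has ten nodes. For $p=2$ the five conics have a common point.
\item[(ii)] If $u^2-u-31=0$ and $p\neq2$, it is integral and rational. It has six nodes if $p\neq5$, and six ordinary cusps, not on $C_\infty$, if $p=5$.
\end{enumerate}
In particular $\Pc^\circ=\Pc\ssm\{\pf_2,\pf_5\}$.
\end{proposition}

\begin{proof}
We first note that a point of $C_\infty$ lies on one or two lines, so that its stabilizer has order at most $6$. A point outside $C_\infty$ lies on exactly one member of the pencil.

Let $Y$ be an irreducible component of $C_u$. The sum of the curves in its orbit has an invariant class of degree at most $10$, and this class is not $-K_S$ by Lemma \ref{lemma:invariants}. So the sum is $C_u$. Thus $C_u$ is reduced, and has $1$, $5$ or $10$ components, all of the same degree. Ten components only occur for $C_\infty$. If there are five, then each is a conic stabilized by a copy of $\Af_4$, hence is special, and $u^2-u+1=0$.

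If three of these five conics have a common point, then so do all five, since $G$ is triply transitive on them and any two meet just once. That point is fixed by $G$, so it lies in $\calM_{0,5}$, and $p=2$ by Lemma \ref{lemma:sections}. Conversely, for $p=2$ all five factors in \eqref{eq:F} vanish at $(\rho,\rb)$. This proves (i).

Next suppose that $C_u$ is integral and singular. It has at most six singular points. A point fixed by a copy of $\Af_4$ lies outside $C_\infty$ and on a special conic, hence not on $C_u$. So the singular points form one orbit with stabilizer $\Df_{10}$. Each has $\delta$-invariant $1$, and the normalization is $\Pb^1$. Cusps give an orbit of size $6$ on $\Pb^1$, which requires $p=5$. At a node an element of order $5$ fixes both branches, which requires $p\neq5$.

It remains to locate these members. By the above and Lemma \ref{lemma:smoothaction}(iii), an integral member is singular if and only if it contains a fixed point of a given element of order $5$. The M\"obius map that permutes $0,1,x,y,\infty$ cyclically can only be $z\mapsto y/(y-z)$. So the fixed points of the corresponding $5$-cycle are $(x,y)=(\tau,\tau+1)$ with $\tau^2=\tau+1$. At such a point the five factors in \eqref{eq:F} are
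\[
\tau-\rho,\quad \tau+\rho,\quad \tau(\tau-\rho),\quad (\tau+\rho)/\tau,\quad \tau+\rho ,
\]
and $\tau+\rho=\tau\rho(\tau-\rho)$. Hence $F=-\tau^3(\tau-\rho)^5$, while $D=-\tau^3$. The member through this point therefore has
\[
u=\rho-(\tau-\rho)^5=5\tau-2 .
\]
These values are the roots of $u^2-u-31$. For $p\neq2$ they are not roots of $u^2-u+1$, so these members are integral. For $p=2$ the two polynomials coincide. Finally, $4(u^2-u-31)=(2u-1)^2-125$, so the cuspidal member lies over $\pf_5$.
\end{proof}

\section{Stable reduction at $2$ and $5$}\label{sect:reduction}

\subsection{The weighted blow-up}\label{subsect:blowup}
Let $\mathcal Z$ be a regular scheme of dimension $2$, and let $f,g$ be functions on it that generate the ideal of a closed point. For positive integers $m,n$ put
\[
T=\{f=t^m\alpha,\ \ g=t^n\beta,\ \ (\alpha,\beta)\neq(0,0)\}\subset \mathcal Z\times\mathbb A^3,
\]
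and let $\Gm$ act on $(t,\alpha,\beta)$ with weights $(-1,m,n)$. The \emph{weighted blow-up} with weights $(m,n)$ is the stack $[T/\Gm]$; see for instance \cite[\S5]{AQS}. It is regular and proper over $\mathcal Z$, and it is an isomorphism away from the point. Its exceptional divisor $t=0$ is the weighted projective stack $\Pb(m,n)$ over the residue field.

We obtain $\calB$ by doing this near $\pf_2$ and $\pf_5$, with the generators and weights given in the introduction. The weights are prime to the residue characteristics, so $\calB$ is a Deligne-Mumford stack.

Since $\calB$ is normal, it suffices to extend the stable curve $\Cs|_{\Pc^\circ}$ over schemes that are smooth over $\calB$ and cover the exceptional divisors. The descent data and the action of $G$ then extend uniquely. The action stays faithful on every fiber, because the automorphism scheme is unramified.

\subsection{The prime $2$}
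When $p=2$ and $\rho\in k$ is a root of $\lambda^2+\lambda+1$, equation \eqref{eq:quintic} can be written $\ell_1\ell_2\ell_3\ell_4\ell_5+\beta Z^5=0$, where
\begin{equation}\label{eq:lines}
\begin{gathered}
\ell_1=Y+\rb X+\rho\alpha Z,\qquad \ell_2=Y+\rho X+\rb\alpha Z,\\
\ell_3=Y+X+\alpha Z,\qquad \ell_4=Y,\qquad \ell_5=X .
\end{gathered}
\end{equation}

\begin{lemma}\label{lemma:quintic}
The curve $Q_{\alpha,\beta}$ is smooth if $\beta\neq0,\alpha^5$. It has ten nodes if $\beta=0$, six nodes if $\beta=\alpha^5$, and no other singularities.
\end{lemma}

\begin{proof}
The line $Z=0$ meets the curve in five distinct points, which are therefore smooth. For $Z=1$ the partial derivatives are $Y^4+\alpha^3Y$ and $X^4+\alpha^3X$. If $\alpha=0$, they vanish only at the origin, which is not on the curve. Otherwise we rescale so that $\alpha=1$. The critical points are then the $16$ points of $\F_4^2$, and they are nondegenerate because the mixed partial derivative is $1$. At these points the equation takes the value $(XY)^2+XY+\beta$. This is $\beta$ at ten of them and $\beta+1$ at the other six.
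\end{proof}

A nodal plane quintic is stable of genus $6$. The residue field of $\pf_2$ is $\F_4$, so a $k$-point of the exceptional divisor over $\pf_2$ is given by a choice of $\rho\in k$ and a pair $(\alpha,\beta)$.

\begin{proposition}[{\bf Quintics as limits}]\label{prop:two}
The family extends over the exceptional divisor above $\pf_2$, with fiber $Q_{\alpha,\beta}$ at $(\rho,\alpha,\beta)$. The group $G$ acts on this fiber by projective transformations that preserve $Z=0$ and permute the lines $\ell_i=0$ as $G$ permutes the indices. The stabilizers of $\calB$ act faithfully on these fibers.
\end{proposition}

\begin{proof}
We make the \'etale base change to $\Z[\rho,1/3]$ and work near $2=u-\rho=0$. There $u^2-u+1$ is $u-\rho$ times a unit with residue $1$. So we may take $T$ to be given by $2=t\alpha$ and $u-\rho=t^5\beta$.

Put $\xi=x-\rho$ and $\eta=y-\rb$. Let $\Sigma\subset S\times T$ be the subscheme $t=\xi=\eta=0$. It is the common point of the five conics over $t=0$, and so is $G$-invariant. The five factors in \eqref{eq:F} are
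\[
\xi,\quad \eta,\quad \eta-\rho\xi+2\rb,\quad \eta-\rb\xi-2\rho,\quad (\rho-\rb)(\eta-\xi)+2+\xi\eta .
\]
As $2=t\alpha$, they all lie in the ideal of $\Sigma$. Write $X,Y,Z$ for the classes of $\xi,\eta,t$ in the conormal bundle of $\Sigma$. Since $2=0$ on $\Sigma$, the leading forms of the five factors are $\ell_5,\ell_4,\ell_2,\ell_1,\ell_3$. Moreover $D=\rho-\rb=1$ on $\Sigma$. So $F+t^5\beta D$ lies in the fifth power of the ideal of $\Sigma$, and its leading form is $\ell_1\cdots\ell_5+\beta Z^5$.

Blow up $S\times T$ along $\Sigma$. The result is flat over $T$. A geometric fiber over $t=0$ is the normal crossing union of $\Pb^2$ and the blow-up of $S_k$ at $(\rho,\rb)$, glued along the line $Z=0$. Subtract five times the exceptional divisor from the preimage of $\Cs\times_\Pc T$. This gives an effective Cartier divisor. It cuts out $Q_{\alpha,\beta}$ on $\Pb^2$, and the disjoint strict transforms of the five conics on the other component. Both curves meet the double line transversally, in the same five points.

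The divisor is therefore a flat family of nodal curves, whose fiber over $t=0$ is $Q_{\alpha,\beta}$ with five rational tails. Its stabilization \cite{Stacks} contracts these tails and is the required extension. The construction is $G$-equivariant, and this gives the assertion about the action. The only nontrivial stabilizer is $\mu_5$, at $\alpha=0$. It fixes $\xi$ and $\eta$ and rescales $t$, so it acts faithfully on $Q_{0,1}$ by rescaling $Z$.
\end{proof}

The description of the action in Proposition \ref{prop:two} determines it. Indeed, a projective transformation that preserves $Z=0$ and each of the five lines is trivial if $\alpha\neq0$. If $\alpha=0$, it is a rescaling of $Z$ and commutes with the action, so two actions as described differ by a character of $G$. Replacing $\rho$ by $\rb$ exchanges $\ell_1$ and $\ell_2$, and thus twists the action by an outer automorphism.

\subsection{The prime $5$}
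Here we replace each cusp by an elliptic tail. The local construction is classical (see \cite[\S3.C]{HM}, and \cite{Wewers} for an arithmetic version). What has to be shown is that the pencil is a miniversal deformation of each cusp in the absolute sense, with $5$ in the role of one of the two parameters.

Put $\phi=2u-1$. Let $\Lambda=\Z_5[[\phi]]$ be the completed local ring of $\Pc$ at $\pf_5$, with maximal ideal $\mf$. The six cusps form the orbit of $(x,y)=(3,4)$, so they are $\F_5$-rational. By versality, the completed local ring of $\Cs$ at a cusp is
\begin{equation}\label{eq:cusp}
\Lambda[[\xi,\eta]]/(\eta^2-\xi^3-a\xi-b),\qquad a,b\in\mf .
\end{equation}

\begin{lemma}\label{lemma:cusp}
We have $\mf=(a,b)$, and $b$ is congruent modulo $\mf^2$ to a unit multiple of $\phi$.
\end{lemma}

\begin{proof}
By Proposition \ref{prop:members} the discriminant $4a^3+27b^2$ vanishes only along $\phi^2-125$, which is irreducible in $\Lambda$. So it is a unit times $(\phi^2-125)^n$ with $n\ge1$. The cusp is not a base point, so $\Cs\otimes\F_5$ is locally isomorphic to $S\otimes\F_5$ there, and hence is smooth. Therefore $b$ modulo $5$ has order exactly one in $\phi$. The discriminant modulo $5$ then has order two, and $n=1$:
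\[
4a^3+27b^2=\text{unit}\cdot(\phi^2-125).
\]
Reading this modulo $\mf^3$ gives the assertion about $b$. Hence $\Lambda/(b)$ is a discrete valuation ring with uniformizer $5$, in which $\phi$ has valuation at least $2$. In this ring $a^3$ has valuation $3$, so that $a$ is a uniformizer.
\end{proof}

\begin{proposition}[{\bf Elliptic tails as limits}]\label{prop:five}
The family extends over the exceptional divisor above $\pf_5$. Its fiber at $(\alpha,\beta)$ is $C_E^-$, where $E$ is the cubic $Y^2=X^3+c_1\alpha X+c_2\beta$ for certain constants $c_1,c_2\in\F_5^\times$. The stabilizers of $\calB$ act faithfully on these fibers.
\end{proposition}

\begin{proof}
Now $T$ is given by $5=t^4\alpha$ and $\phi=t^6\beta$. By Lemma \ref{lemma:cusp} we have $a=t^4a'$ and $b=t^6b'$ on the $t$-adic completion of $T$, where $(a',b')\equiv(c_1\alpha,c_2\beta)$ modulo $t$ with $c_1c_2\neq0$.

The ring \eqref{eq:cusp} has maximal ideal $(\xi,\eta,a)$. So there is an ideal sheaf $J_n$ on $\Cs$, trivial away from the six cusps, whose completion at each cusp is generated by the monomials $\xi^i\eta^ja^l$ with $2i+3j+4l\ge n$. We blow up the ideal $J=\sum_{n=0}^6t^{6-n}J_n$ on $\Cs\times_\Pc T$. Blowing up commutes with flat base change, so we can compute in the model \eqref{eq:cusp}. There $J$ is generated by the monomials in $t,\xi,\eta$ of weight at least $6$, for the weights $1,2,3$. The blow-up is covered by the charts on which $t^6$, $\xi^3$ or $\eta^2$ generates $J$.

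The first chart has coordinates $X=\xi/t^2$ and $Y=\eta/t^3$, and equation
\[
Y^2=X^3+a'X+b' .
\]
At a point outside this chart, the equation \eqref{eq:cusp} shows that both $\xi^3$ and $\eta^2$ generate $J$. Near such a point we have the coordinates $e=\eta^2/\xi^3$, $r=t\xi/\eta$ and $s=\eta/\xi$, where $e$ is a unit and $r$ vanishes at the point. We have $\xi=s^2/e$ and $\eta=s^3/e$, and the equations are
\[
rs=t,\qquad e=1+a'r^4e^2+b'r^6e^3 .
\]
Along $r=0$ this is \'etale over $rs=t$.

So the blow-up is flat over $T$. A geometric fiber over $t=0$ consists of the normalization of the cuspidal curve and six Weierstrass cubics, each attached by a node at its point at infinity. The cubics are at worst nodal, because $(\alpha,\beta)\neq(0,0)$. So the fiber is stable, and by Proposition \ref{prop:singular} it is $C_E^+$ or $C_E^-$. The first possibility is excluded by Lemma \ref{lemma:tails}, since $T$ is flat over $\Z$. Finally, an element $\lambda$ of a stabilizer acts on the tail by $(X,Y)\mapsto(\lambda^2X,\lambda^3Y)$, which is faithful.
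\end{proof}

\section{The modular interpretation}\label{sect:modular}

We now have a $G$-curve over $\calB$, and hence a morphism $\Phi:\calB\to\Hbar$.

\subsection{Smooth genus $6$ curves with $G$-symmetry}

\begin{theorem}\label{thm:smooth}
Every smooth $G$-curve $C$ over $k$ is equivariantly isomorphic to a fiber of the family over $\calB$.
\end{theorem}

\begin{proof}
By Lemma \ref{lemma:smoothaction}(iii) we have five maps $f_i:C\to C/V_i\cong\Pb^1$ of degree $4$. As $V_4\cap V_5=1$, the map $(f_4,f_5)$ is birational onto a curve $\Gamma\subset\Pb^1\times\Pb^1$ of bidegree $(4,4)$. Its arithmetic genus is $9$, so the $\delta$-invariants of its singular points add up to $3$.

\medskip\noindent
\emph{All singular points of $\Gamma$ are double points.} The element $\sigma=(123)$ normalizes $V_4$ and $V_5$. So it acts on both factors $\Pb^1$ and preserves $\Gamma$. We claim that it fixes no double point. If it did, it would also fix the one or two points of $C$ above it.

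Suppose there is only one such point $z$. Then $f_4$ and $f_5$ both ramify at $z$. So the stabilizer of $z$ contains $\sigma$ and meets both $V_4$ and $V_5$ nontrivially. It is then all of $G$, which is impossible. Suppose there are two points $z\neq z'$. Then $z'=\nu z$ with $1\neq\nu\in V_5$. So $z$ is fixed by $\sigma$ and by $\nu^{-1}\sigma\nu$. These generate a group containing $V_5$, and hence $z'=z$, a contradiction.

Thus $\Gamma$ has three singular points, each with $\delta=1$, and $\sigma$ permutes them cyclically. If two were on a fiber of one of the projections, then all three would be, and that fiber would meet $\Gamma$ with multiplicity at least $6$. So we may assume that they are $(0,0)$, $(1,1)$ and $(\infty,\infty)$. The strict transform of $\Gamma$ in $S_k$ is then a smooth member of $|\omega_S^{-2}|$ isomorphic to $C$. By Corollary \ref{cor:open}, $C$ is equivariantly isomorphic to a member of the pencil.

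\medskip\noindent
\emph{$\Gamma$ has a point of multiplicity at least $3$.} Regard $\Pb^1\times\Pb^1$ as a quadric in $\Pb^3$. Projection from this point maps $\Gamma$ birationally onto a plane curve of degree at most $5$. As the genus is $6$, this realizes $C$ as a smooth plane quintic.

The canonical system is now cut out by conics. By Riemann-Roch, a reduced divisor in a $g^1_4$ or a $g^2_5$ imposes at most three conditions on conics, and so lies on a line. Hence the $g^2_5$ is unique, so that $G$ acts on the plane, and each $f_i$ is the projection from a unique point $z_i\in C$. The group $G$ permutes the $z_i$ as it permutes the indices. By Lemma \ref{lemma:smoothaction}(i) they are distinct and $p=2$.

The $V_5$-orbit $\{z_1,\dots,z_4\}$ is a fiber of $f_5$. So the five points lie on a line $Z=0$, which is $G$-invariant. Since $V_i$ fixes $z_i$, the divisor $4z_i$ is a fiber of $f_i$. So there is a line $\ell_i=0$ that cuts out $5z_i$. Now $\ell_1\cdots\ell_5$ and $Z^5$ cut out the same divisor on $C$. Therefore $C$ has an equation $\ell_1\cdots\ell_5+\beta Z^5=0$ with $\beta\neq0$.

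Take $X=\ell_5$ and $Y=\ell_4$ as the other two coordinates, scaled so that $\ell_3=X+Y+\alpha Z$. Let $G$ act on linear forms in such a way that $Z$ is invariant. This action has determinant $1$. So $\sigma$ acts as $(X,Y,Z)\mapsto(cX,c^{-1}Y,Z)$, where $c^3=1$, and $c\neq1$ because $\sigma$ moves $z_3$. The lines $\ell_1,\ell_2$ are the transforms of $\ell_3$ under $\sigma^{\pm1}$. Up to scalars they are therefore as in \eqref{eq:lines}, for one of the two choices of $\rho$. So $C$ is some $Q_{\alpha,\beta}$, with the action described in Proposition \ref{prop:two}.
\end{proof}

\subsection{Deformations of the quintics}

\begin{proposition}\label{prop:embdim}
Let $p=2$. The deformation ring $(R,\mf)$ of the $G$-curve $Q=Q_{\alpha,\beta}$ has embedding dimension at most $2$.
\end{proposition}

\begin{proof}
Suppose first that $Q$ is singular. By Lemma \ref{lemma:quintic} and Proposition \ref{prop:singular} it is of type (conics) or (irred), and its nodes form one orbit. Let $\theta$ be a smoothing parameter, so that $R/(\theta)$ is the deformation ring of the pointed normalization. For type (conics) this is $W$, because $\lambda^2-\lambda+1$ has simple roots in $k$. For type (irred) it is a quotient of $W$ by Lemma \ref{lemma:line}(ii), the marked points being the fixed points of the elements of order $5$. So $\mf=(2,\theta)$.

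Now let $Q$ be smooth. The space $\mf/(\mf^2,2)$ is dual to $H^1(Q,T_Q)^G$, so it is the space of coinvariants
\[
H^0(Q,\omega_Q^2)_G=(\Sym^4M)_G,\qquad M=\langle X,Y,Z\rangle .
\]
Here $G$ acts on $M$ with $Z$ invariant. On $M'=M/\langle Z\rangle$ it acts with determinant $1$ and preserves $XY(X^3+Y^3)$, so it acts as $\SL_2(\F_4)$ in the basis $X,Y$.

The powers of $Z$ filter $\Sym^4M$ with quotients $\Sym^jM'$ for $0\le j\le4$. In the coinvariants of these quotients, the diagonal element of order $3$ kills every monomial other than $1$, $XY$, $X^3$, $Y^3$ and $X^2Y^2$. The substitution $X\mapsto X+Y$, applied to $X^2Y$ and $X^3Y$, kills $Y^3$ and $X^2Y^2$. By symmetry $X^3$ dies as well. Since taking coinvariants is right exact, $(\Sym^4M)_G$ is spanned by $Z^4$ and $XYZ^2$.

\medskip\noindent
\emph{The case $\alpha\neq0$.} Each $\ell_i$ is an eigenvector, with eigenvalue different from $1$, of an element of order $3$. The same then holds for $\ell_i^4$, which therefore vanishes in the coinvariants. As $\alpha^4Z^4=\ell_3^4+\ell_4^4+\ell_5^4$, so does $Z^4$. Thus $\mf/(\mf^2,2)$ has dimension at most $1$.

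\medskip\noindent
\emph{The case $\alpha=0$.} It suffices to show that $2\in\mf^2$. The group $\mu_5$ acts on $Q$ by rescaling $Z$, and commutes with $G$. So it acts on $R$, and we have a decomposition $R=\bigoplus_\chi R_\chi$ by characters, with $R_\chi\subset\mf$ for $\chi\neq1$. Let $I$ be the ideal generated by the $R_\chi$ with $\chi\neq1$.

Over $R/I$ the action of $\mu_5$ extends to the universal curve and still commutes with $G$. It is tame, so the quotient is a projective line over $R/I$. The five fixed sections of $\mu_5$ map to disjoint sections of this line, and $G$ permutes them transitively. By Lemma \ref{lemma:sections} we have $2\in I$. Since $2$ is $\mu_5$-invariant, we conclude that
\[
2\in I\cap R_1=\sum_{\chi\neq1}R_\chi R_{\chi^{-1}}\subset\mf^2 .\qedhere
\]
\end{proof}

\subsection{The universal property}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The extension and its fibers were obtained in Section \ref{sect:reduction}. We first show that $\Phi$ is finite. It is proper, and it is representable because the stabilizers act faithfully on the fibers. By Corollary \ref{cor:open} it is an open immersion on $\Pc^\circ$. The complement of $\Pc^\circ$ consists of two irreducible curves. Neither is contracted: one carries both smooth and singular quintics, and the tails vary along the other. So $\Phi$ is quasi-finite, and hence finite.

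Let $b$ be a geometric closed point of an exceptional divisor, and let $R$ be the deformation ring of the $G$-curve $\Phi(b)$. The completed strict local ring of $\calB$ at $b$ has dimension $2$ and is finite over $R$, so $\dim R\ge2$. By Lemma \ref{lemma:tails} and Proposition \ref{prop:embdim}, $R$ has embedding dimension at most $2$. So $R$ is regular of dimension $2$. The same is true at the closed points of $\Pc^\circ$, where $\Phi$ is an open immersion.

Thus $\Hbar$ is regular of dimension $2$ along the closed two-dimensional subset $\Phi(\calB)$, which is therefore a connected component. The morphism from $\calB$ to this component is finite and birational, with normal target. It is an isomorphism by Zariski's main theorem. Lemma \ref{lemma:tails} provides a second component $\Mbar_{1,1}\otimes\F_5$.

It remains to see that every $G$-curve over $k$ lies in one of these two components. For smooth curves this is Theorem \ref{thm:smooth}. Every $C_E^-$ occurs by Proposition \ref{prop:five}. For the other singular curves we count, using that $\Phi$ is injective on isomorphism classes. Type (lines) occurs at $u=\infty$. For $p\neq2$, type (conics) occurs at each root of $u^2-u+1$. For $p\neq2,5$, type (irred) occurs at the two distinct roots of $u^2-u-31$. For $p=2$, each of these two types occurs once for each choice of $\rho$, by Lemma \ref{lemma:quintic}. In every case we reach the upper bound of Proposition \ref{prop:singular}.
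\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
Over $\Z[1/10]$ we have $\Hbar=\calB=\Pc$. The curves $C_E^\pm$ are singular, so for smooth curves it is enough to invert $2$. Part (ii) is the list of smooth fibers given by Proposition \ref{prop:members} and Lemma \ref{lemma:quintic}, the two actions corresponding to the two choices of $\rho$.
\end{proof}

\section{Lifting and reduction}\label{sect:applications}

\begin{corollary}[{\bf Lifting}]\label{cor:lifting}
Let $p>0$. A $G$-curve over $k$ is the stable reduction of a smooth $G$-curve in characteristic zero if and only if it is not of the form $C_E^+$. The deformation ring of a smooth $G$-curve is a power series ring in one variable over $W$, except for the Hermitian curve, where it is
\[
W[[t,\alpha]]/(t\alpha-2).
\]
So the Hermitian curve lifts with its $G$-action to $W[\sqrt2]$, but not to $W/4$.
\end{corollary}

\begin{proof}
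The first assertion holds because $\calB$ is irreducible and flat over $\Z$, with smooth generic curve. Over $\pf_2$ the chart $\alpha=1$ has $t=2$ and $u=\rho+32\beta$, and is smooth over $\Z$. The chart $\beta=1$ has $u=\rho+t^5$ and the single relation $t\alpha=2$. All other smooth $G$-curves lie in $\Pc^\circ$.
\end{proof}

\begin{corollary}[{\bf Good reduction}]\label{cor:good}
Let $K$ be a discretely valued field of characteristic zero, and let $u\in K$ be such that $C_u$ is smooth. Then $C_u$ has potentially good reduction if and only if $u$ is integral and
\[
\varepsilon=\frac{u^2-u+1}{u^2-u-31}
\]
is a unit. Up to isomorphism, exactly one smooth complex genus $6$ curve with a faithful $G$-action has field of moduli $\Q$ and potentially good reduction everywhere. It is $C_u$ with $u=(1+\sqrt{61})/2$.
\end{corollary}

\begin{proof}
After a finite extension of $K$, the point $u$ extends to a morphism from the valuation ring to $\calB$, and the stable model is the pull-back of the universal curve. If $u$ is not integral, the reduction is $C_\infty$. So let $u$ be integral and put $n=u^2-u+1$, so that $\varepsilon=n/(n-32)$.

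If the residue characteristic is not $2$, the reduction is smooth if and only if $n$ and $n-32$ are both units. As $32$ is a unit, this means that $\varepsilon$ is a unit. Now let the residue characteristic be $2$. If $n$ is a unit, then the reduction is smooth and $\varepsilon$ is a unit. Otherwise the reduction is $Q_{\alpha,\beta}$, where $\beta/\alpha^5$ is the residue of $n/32$, possibly $\infty$. By Lemma \ref{lemma:quintic} it is smooth if and only if this residue is neither $0$ nor $1$. This again means that $\varepsilon$ is a unit.

By Proposition \ref{prop:open}, the complex curves $C_u$ and $C_{u'}$ are isomorphic if and only if $u'\in\{u,1-u\}$. So the field of moduli of $C_u$ is $\Q(n)=\Q(\varepsilon)$. A rational $\varepsilon$ that is a unit everywhere is $\pm1$, and $\varepsilon\neq1$. So $\varepsilon=-1$ and $n=16$, and then $u=(1\pm\sqrt{61})/2$ is indeed integral.
\end{proof}

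\begin{corollary}[{\bf Wiman's curve}]\label{cor:wiman}
A smooth genus $6$ curve over $k$ with a faithful action of $\Sf_5$ exists if and only if $p\neq2,3,5$, and it is then isomorphic to $C_{1/2}$. The stable reduction of Wiman's curve is the union of ten lines at $2$, a union of five conics at $3$, and a projective line with six elliptic tails of $j$-invariant $1728$ at $5$.
\end{corollary}

\begin{proof}
Such a curve is isomorphic, as a $G$-curve, to its twist by an outer automorphism. By Corollary \ref{cor:main} it is not one of the quintics. So it is some $C_u$ with $u=1-u$, and thus $p\neq2$ and $u=1/2$. At this point $u^2-u+1=3/4$ and $u^2-u-31=-125/4$. So $C_{1/2}$ is smooth precisely when $p\neq3,5$, and it is $\Sf_5$-invariant.

The point $u=1/2$ reduces to $\infty$ modulo $2$ and to the root of $u^2-u+1$ modulo $3$. At $5$ it has $\phi=0$, so it reduces to the point $\beta=0$ of the exceptional divisor. There the tail is $Y^2=X^3+c_1\alpha X$ by Proposition \ref{prop:five}.
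\end{proof}

\end{document}
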